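# The factorization norm of the counting matrix: an exact formula and complete asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_n$ be the $n\times n$ lower triangular all-ones matrix. Its factorization norm $\gamma_2(T_n)$ is the norm of triangular truncation. It also gives the optimal error of Gaussian matrix mechanisms for private continual counting. The best previous bounds place $\gamma_2(T_n)-\frac1\pi\log n$ asymptotically between $0.701$ and $0.846$. We prove that this difference converges to $\frac1\pi(\gamma+\log\frac{16}{\pi})$, and we obtain a complete asymptotic expansion. We also close the corresponding gap for the mean-square norm $\gamma_F$, give an explicit factorization that is optimal up to $o(1)$, and determine the best constant in the Menshov–Rademacher inequality up to $o(1)$.

## 1. Introduction

Let $T=T_n$ have entries $T_{ij}=1$ for $j\le i$ and $T_{ij}=0$ otherwise. Write $\|\cdot\|_{\rm row}$ and $\|\cdot\|_{\rm col}$ for the largest Euclidean norm of a row and of a column, and $\|\cdot\|_F$ for the Frobenius norm. Define

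$$K_n=\gamma_2(T_n)=\min_{T=VW}\|V\|_{\rm row}\|W\|_{\rm col},\qquad \gamma_F(T_n)=\min_{T=VW}\frac{\|V\|_F}{\sqrt n}\|W\|_{\rm col}.$$

Clearly $\gamma_F(T_n)\le K_n$. It is classical that $K_n$ is the norm of triangular truncation on $n\times n$ matrices with the operator norm. We use the standard dual formula [7, Theorem 9], in which $\|\cdot\|_1$ is the trace norm:

$$K_n=\max_{\|u\|=\|v\|=1}\|\operatorname{diag}(u)\,T\operatorname{diag}(v)\|_1 .\tag{1}$$

### Previous results

Kwapień and Pełczyński [6] proved that $K_n\asymp\log n$. Angelos, Cowen and Narayan [1] proved that $K_n\sim\frac1\pi\log n$, and Mathias [8] proved that the difference is bounded. Matoušek, Nikolov and Talwar [9] gave the lower bound $\|T\|_1/n$, and Fichtenberger, Henzinger and Upadhyay [4] analysed the square root factorization for use in differential privacy.

To my knowledge, the best bounds are those of Henzinger, Kalinin and Upadhyay [5]. Put

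$$\Lambda=\Lambda_n=\frac1\pi\Big(\log n+\gamma+\log\frac{16}{\pi}\Big)=\frac{\log n}{\pi}+0.70189\ldots,$$

where $\gamma$ is Euler's constant. They proved

$$\Lambda-o(1)\le K_n\le \frac{\log n}\pi+0.846+o(1),\qquad \Lambda-o(1)\le\gamma_F(T_n)\le\frac{\log n}\pi+0.748+o(1).$$

### New results

We close both gaps and go beyond the constant term.

**Theorem 1.** There are real numbers $c_1,c_2,\dots$ such that, for every fixed $j$,
$$K_n=\Lambda+\sum_{l=1}^{j-1}c_l\Lambda^{-l}+O(\Lambda^{-j}).$$
The expansion begins
$$K_n=\Lambda+\frac1{8\Lambda}+\frac{7\zeta(3)}{4\pi^3\Lambda^2}+O(\Lambda^{-3}).$$
Moreover, $\gamma_F(T_n)=\Lambda+\frac1{8\Lambda}+O(\Lambda^{-2})$.

The series is asymptotic, and no claim is made about its convergence. The proof rests on a formula valid for every $n$.

**Theorem 2.** For $\sigma_1>\dots>\sigma_n>0$ put $F_k(\sigma)=\sigma_k\prod_{j\ne k}|1-\sigma_j^2/\sigma_k^2|^{-1}$. Then
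$$K_n=\max_{\sigma_1>\dots>\sigma_n>0}\ \frac{\sigma_1+\dots+\sigma_n}{F_1(\sigma)+\dots+F_n(\sigma)}.$$

The optimal constant term is attained by an explicit factorization.

**Theorem 3.** Let $N=n+\lceil n/\log n\rceil$, $Q=(T_N^{\mathsf T}T_N)^{1/2}$ and $\Delta=\operatorname{diag}(Q_{jj}^{1/2})$. Let $V$ consist of the first $n$ rows of $T_N\Delta Q^{-1/2}$, and let $W$ consist of the first $n$ columns of $Q^{1/2}\Delta^{-1}$. Then $T_n=VW$ and
$$\|V\|_{\rm row}\|W\|_{\rm col}\le\Lambda_n+O\big((\log\log n)^2/\log n\big).$$

Finally, the best constant in the Menshov–Rademacher inequality is
$$M_n=\sup\ \mathbb E\max_{i\le n}\Big(\sum_{j\le i}a_j\varphi_j\Big)^2,$$
where the supremum runs over real orthonormal systems $(\varphi_j)$ on probability spaces and real unit vectors $a$. It was studied in [2, 3].

**Corollary 4.** $M_n=K_n^2=\Lambda^2+\dfrac14+\dfrac{7\zeta(3)}{2\pi^3\Lambda}+O(\Lambda^{-2})$.

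The link between this inequality and triangular truncation goes back to [6]. Combined with [5], it determines $M_n$ only up to $O(\log n)$.

### Method

Štampach [10] analysed the Hilbert $L$-matrix using the fact that an $L$-matrix $(a_{\max(j,k)})$ has a tridiagonal inverse. A norm problem then becomes a problem about the spectral data of a Jacobi matrix.

We apply this idea to all the matrices $A$ in (1) at once, since each $A^{\mathsf T}A$ is a diagonally weighted $L$-matrix. Passing to spectral data eliminates $u$ and $v$ and gives Theorem 2. The maximizer satisfies two functional equations in which $n$ does not appear explicitly. We solve them in powers of $1/K_n$ and recover $n$ from a contour integral.

Throughout, $C$ and $c$ denote positive constants independent of $n$, and $n$ is large in asymptotic statements.

## 2. The unweighted $L$-matrix and a lower bound

The $L$-matrix $T^{\mathsf T}T=(n+1-\max(j,k))$ has a tridiagonal inverse, with diagonal $(1,2,\dots,2)$ and off-diagonal entries $-1$. This gives the well-known singular value decomposition $Tx_k=s_ky_k$. With $\nu=2n+1$ and $\theta_k=(2k-1)\pi/\nu$,

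$$s_k=\frac1{2\sin(\theta_k/2)},\qquad x_k(j)=\frac2{\sqrt\nu}\cos\big((j-\tfrac12)\theta_k\big),\qquad y_k(j)=\frac2{\sqrt\nu}\sin (j\theta_k).$$

Put $Q=(T^{\mathsf T}T)^{1/2}$, $P=(TT^{\mathsf T})^{1/2}$ and $U=TQ^{-1}$, so that $U$ is orthogonal. With $f(l)=\frac2\nu\sum_ks_k\cos (l\theta_k)$, we have

$$Q_{jj}=f(0)+f(2j-1),\qquad P_{jj}=f(0)-f(2j).\tag{2}$$

In $f(0)=\frac1\nu\sum_k\csc(\theta_k/2)$, split $\csc x$ as $1/x+(\csc x-1/x)$. The first part contributes $\frac1\pi(\log n+\gamma+\log4)+O(1/n)$. The second is a Riemann sum for $\frac1\pi\int_0^{\pi/2}(\csc x-1/x)\,dx=\frac1\pi\log\frac4\pi$. Hence

$$f(0)=\Lambda_n+O(1/n).\tag{3}$$

**Lemma 5.** $\gamma_F(T_n)^2\ge f(0)^2+\frac14$. In particular, $K_n\to\infty$.

*Proof.* If $T=VW$, then $Q=(U^{\mathsf T}V)W$. Cauchy–Schwarz gives $\sum_jQ_{jj}^2\le\|V\|_F^2\|W\|_{\rm col}^2$.

The sequence $f(0)+f(2j-1)$, $1\le j\le\nu$, is symmetric under $j\mapsto\nu+1-j$ and vanishes at $j=n+1$. Parseval's identity on $\mathbb Z/\nu\mathbb Z$ and $\sum s_k^2=n(n+1)/2$ therefore give
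$$\frac1n\sum_{j=1}^nQ_{jj}^2=\frac{\nu}{2n}\Big(f(0)^2+\frac{n(n+1)}{\nu^2}\Big)\ge f(0)^2+\frac14.\qquad\square$$

## 3. Proof of Theorem 2

By sign invariance and continuity, it suffices to take the supremum in (1) over vectors with positive entries. For any such $u,v$, let $A=\operatorname{diag}(u)T\operatorname{diag}(v)$. Let $\sigma_k$ be its singular values, and let $x_k,y_k$ now denote its unit singular vectors, so that $Ax_k=\sigma_ky_k$. Put $z_k=1/\sigma_k$.

The matrix $A^{-1}$ is bidiagonal. After interleaving coordinates and conjugating by signs, the inverse of $\begin{pmatrix}0&A^{\mathsf T}\\A&0\end{pmatrix}$ becomes a $2n\times2n$ Jacobi matrix $J$ with zero diagonal and

$$J_{l,l+1}=\frac1{\mu_l\mu_{l+1}},\qquad \mu=(v_1,u_1,v_2,u_2,\dots,v_n,u_n).\tag{4}$$

Its eigenvalues $\pm z_k$ are simple, and its characteristic polynomial is $\chi(z)=\prod_j(z^2-z_j^2)$. Take residues in the corner entry of $(z-J)^{-1}$. This shows that a unit eigenvector $\phi$ with eigenvalue $z$ satisfies

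$$\phi_1\phi_{2n}=\frac{\prod_lJ_{l,l+1}}{\chi'(z)}.\tag{5}$$

Here $\prod_lJ_{l,l+1}=v_1u_n/(\det A)^2=v_1u_n\prod_jz_j^2$. For $z=z_k$ we have $|\phi_1|=|x_k(1)|/\sqrt2$ and $|\phi_{2n}|=|y_k(n)|/\sqrt2$.

The last row and the first column of $A$ give

$$u_n\langle v,x_k\rangle=\sigma_ky_k(n),\qquad v_1\langle u,y_k\rangle=\sigma_kx_k(1).\tag{6}$$

Combining (5) and (6),
$$|\langle v,x_k\rangle\langle u,y_k\rangle|=\frac{\sigma_k^2\prod_jz_j^2}{z_k\prod_{j\ne k}|z_k^2-z_j^2|}=F_k(\sigma).$$
By Cauchy–Schwarz,

$$\|u\|\,\|v\|\ge F(\sigma):=\sum_kF_k(\sigma).\tag{7}$$

This step is in the spirit of M. G. Krein's work on strings of least mass with a prescribed spectrum.

Conversely, let $\sigma_1>\dots>\sigma_n>0$ be given. Take the probability measure on $\{\pm z_k\}$ with masses proportional to $1/|\chi'(\pm z_k)|$, and let $J$ be the Jacobi matrix of its orthonormal polynomials. The measure is symmetric, so $J$ has zero diagonal. Define $u,v$ by (4) with $\mu_1=1$.

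The masses are the numbers $\phi_1^2$, so (5) shows that $|\phi_{2n}/\phi_1|$ is the same for all eigenvectors. By (6), equality holds in (7). Thus $K_n=\sup_\sigma\sum_k\sigma_k/F(\sigma)$.

We show by induction that the supremum is attained and that $K_n$ is strictly increasing. The case $n=1$ is trivial. Appending a small number $s$ to a maximizer for $n-1$ increases the numerator by $s$ and the denominator by $O(s^2)$. Hence $K_n>K_{n-1}$.

Now take a convergent maximizing sequence with $\sigma_1=1$. Along it $F$ is bounded, and $F_k\ge\sigma_k^{2n-1}/(\sigma_k^2-\sigma_{k+1}^2)$. So the positive entries of the limit are distinct. If there were only $n'<n$ of them, discarding the $F_k$ with $k>n'$ would give $K_n\le K_{n'}$, a contradiction. The limit is therefore a maximizer. $\square$

For example, $K_2=\max_{0<t<1}\frac{1-t^2}{1-t+t^2}=2/\sqrt3$. This agrees with the value $M_2=4/3$ found in [3].

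## 4. Equations for the maximizer

Write $K=K_n$ and $\varepsilon=1/K$. Fix a maximizer, scaled so that $\sum F_k=1$ and $\sum\sigma_k=K$. Then $\sigma_k\le\sigma_1\le F_1\le1$. Put

$$\Pi(z)=\prod_k(1-\sigma_k^2z^2),\qquad p(z)=\sum_k\frac{F_k\,z\,\Pi(z)}{1-\sigma_k^2z^2}.$$

For every $\sigma$, the polynomial $p$ is the odd polynomial of degree at most $2n-1$ with $p(z_k)=(-1)^{k-1}$, and $p'(0)=F$. By Lagrange interpolation, any odd polynomial $q$ of degree at most $2n-1$ satisfies $q'(0)=\sum_j(-1)^{j-1}F_jq(z_j)$.

Apply this to $q=\partial p/\partial z_k$, for which $q(z_j)=-\delta_{jk}p'(z_k)$. We get $\partial F/\partial z_k=(-1)^kF_kp'(z_k)$. At the maximizer, $K\,\partial F/\partial z_k=-\sigma_k^2$. Since $\Pi'(z_k)=2(-1)^k\sigma_k^2/F_k$, it follows that
$$p'(z_k)=-\tfrac\varepsilon2\,\Pi'(z_k).$$

Both $p'$ and $(1-p^2)/\Pi$ are even polynomials of degree at most $2n-2$. The second takes the value $(-1)^{k-1}\varepsilon$ at $z_k$. Partial fractions now give

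$$\frac{p'}\Pi=\varepsilon\sum_k\frac{\sigma_k}{1-\sigma_k^2z^2},\qquad \frac{1-p^2}{\Pi^2}=\varepsilon\sum_k\frac{F_k/\sigma_k}{1-\sigma_k^2z^2}.\tag{8}$$

In particular, $\sum_kF_k/\sigma_k=K$. For $\operatorname{Re}s\ge0$ define

$$X(s)=\sum_k\frac{F_ks}{1+\sigma_ks}=K-\sum_k\frac{F_k/\sigma_k}{1+\sigma_ks},\qquad Y(s)=\sum_k\frac{\sigma_k^2s}{1+\sigma_ks}=K-\sum_k\frac{\sigma_k}{1+\sigma_ks}.$$

For real $t$ put $w(t)=\log\Pi(it)$, and define real functions $\alpha,\beta,m,r$ by
$$X(it)=\beta+im,\qquad Y(it)=\alpha+\tfrac i2w',\qquad r=1-\varepsilon\beta.$$
Then $0\le\alpha,\beta<K$ and $p(it)=ime^w$. At $z=it$, the equations (8) become

$$m'+mw'=1-\varepsilon\alpha,\qquad m^2+e^{-2w}=r.\tag{9}$$

Let $\Theta=\operatorname{arsinh}(me^w)$, so that $\cosh\Theta=e^w\sqrt r$ and $\Theta(0)=0$. Then (9) gives

$$\Theta'=\frac{1-\varepsilon\alpha}{\sqrt r},\qquad m=\sqrt r\,\tanh\Theta,\qquad w'=\Theta'\tanh\Theta+\frac{\varepsilon\beta'}{2r}.\tag{10}$$

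With $\xi=Km$, we can also write (9) as

$$K(K-X(it))=\xi^2-i\xi+K^2e^{-2w},\qquad K-Y(it)=\xi'+w'(\xi-\tfrac i2).\tag{11}$$

### Recovering $n$

Suppose $Z$ is analytic near the closed right half-plane, is real on $[0,\infty)$, and satisfies $Z(s)=a/s+O(|s|^{-2})$ at infinity there. Cauchy's theorem gives

$$\int_0^\infty\operatorname{Re}Z(it)\,dt=\frac{\pi a}2.\tag{12}$$

Define
$$E(y)=\frac{\sinh\big(\pi\sqrt{y-1/4}\big)}{\sqrt{y-1/4}},\qquad G(s)=E\big(K(K-X(s))\big)\,(K-Y(s)).$$
The function $E$ is entire and $E(0)=2$. It is chosen so that $\operatorname{Re}G(it)$ is almost an exact derivative when $t$ is large.

**Lemma 6.** For every $\tau>0$,
$$\Big|\pi n-\int_0^\tau\operatorname{Re}G(it)\,dt\Big|\le e^{\pi Km(\tau)}+CK^3e^{\pi K}\int_\tau^\infty e^{-2w}\,dt.$$

*Proof.* At infinity, $G(s)=2n/s+O(|s|^{-2})$. By (12), the integral over $(0,\infty)$ equals $\pi n$.

Let $G_0(t)=E(\xi^2-i\xi)(K-Y(it))$. Since $E(\xi^2-i\xi)=-i\cosh(\pi\xi)/(\xi-\frac i2)$, equation (11) gives
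$$\operatorname{Re}G_0=\frac{2\cosh(\pi\xi)}{4\xi^2+1}\,\xi'.$$
As $\xi(\infty)=0$, we obtain $\big|\int_\tau^\infty\operatorname{Re}G_0\,dt\big|\le e^{\pi\xi(\tau)}$.

We have $|K-X(it)|\le K$ and $|K-Y(it)|\le K$. By (11), the arguments of $E$ in $G$ and $G_0$ both lie in the disc $|y|\le K^2$, and they differ by $K^2e^{-2w}$. On that disc, Cauchy's estimate gives $|E'|\le Ce^{\pi K}$. Hence $|G(it)-G_0(t)|\le CK^3e^{\pi K}e^{-2w}$. $\square$

## 5. Solving the equations to all orders

### A function class

Let $\mathcal S$ be the algebra of smooth functions $\phi:\mathbb R\to\mathbb C$ for which all the seminorms
$$\sup_t\,(1+|t|)^{a-\eta}|\phi^{(a)}(t)|\qquad(a=0,1,2,\dots;\ 0<\eta<1)$$
are finite. Schwartz functions form an ideal in $\mathcal S$.

Let a function $\phi$ and an interval both depend on $n$. We write $\phi=O_{\mathcal S}(\varepsilon^j)$ on the interval if each seminorm, restricted to it, is $O(\varepsilon^j)$. An *expansion of order $j$* is a representation
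$$\phi=\sum_{l<j}\varepsilon^l\phi_l+O_{\mathcal S}(\varepsilon^j)$$
with $\phi_l\in\mathcal S$ independent of $n$. Put $I=[-e^{\sqrt K},e^{\sqrt K}]$. We use three facts.

**(a)** Expansions can be multiplied, differentiated, and averaged by $\phi\mapsto\int_0^1\phi(ty)\,dy$. A function that is $O_{\mathcal S}(\varepsilon)$ and tends uniformly to zero can be substituted into a function analytic at $0$, and the result expanded by Taylor's formula. These statements follow from the Leibniz and chain rules.

**(b)** If $\phi=O_{\mathcal S}(1)$ on $\mathbb R$ and $\phi=O_{\mathcal S}(\varepsilon^j)$ on $I$, then $\phi=O_{\mathcal S}(\varepsilon^j)$ on $\mathbb R$. Indeed, $(1+|t|)^{-\eta/2}=O(\varepsilon^j)$ outside $I$.

**(c)** The operator
$$\mathcal H\phi(t)=\frac t\pi\ \mathrm{p.v.}\!\int_{\mathbb R}\frac{\phi(y)}{y}\,\frac{dy}{t-y}$$
maps odd elements of $\mathcal S$ continuously to even elements of $\mathcal S$.

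To prove (c), note that the $a$-th derivative of $\phi(y)/y$ is $O((1+|y|)^{\eta-1-a})$. Fix $t$ and put $R=1+|t|$. Use a smooth cutoff at scale $R$ to split $\phi(y)/y$ into a part supported in $|y-t|\le R/2$ and a part vanishing on $|y-t|\le R/4$.

For the first part, move the $a$ derivatives onto the function and apply the mean value theorem. For the second part, differentiate the kernel. The two contributions to the $a$-th derivative of the integral are at most
$$CR\cdot R^{\eta-2-a}\qquad\text{and}\qquad C\int_{\mathbb R}(1+|y|)^{\eta-1}(R+|y|)^{-a-1}dy.$$
Both are $O(R^{\eta-1-a})$, with constants controlled by finitely many seminorms of $\phi$. This proves (c).

Suppose now that $Z$ is analytic near the closed right half-plane, is real on $[0,\infty)$, vanishes at $0$, and is $O(|s|^{1/2})$ at infinity. Cauchy's formula for $Z(s)/s$ gives

$$\operatorname{Re}Z(i\,\cdot)=\mathcal H\big(\operatorname{Im}Z(i\,\cdot)\big).\tag{13}$$

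In particular, $\beta=\mathcal Hm$ and $\alpha=\frac12\mathcal Hw'$.

### Existence of the expansions

**Lemma 7.** The functions $X(it)$ and $Y(it)$ have expansions of every order on $\mathbb R$. On $I$, we have $\Theta'\to1$ uniformly, and $e^{-2w}$ has expansions of every order with Schwartz coefficients.

*Proof.* We begin with a priori bounds. Each $Z\in\{X,Y\}$ has the form $\sum_k a_ks/(1+\sigma_ks)$ with $a_k>0$. Put $x=1+|t|$. Since $\sigma_k\le1$, we have $|1+i\sigma_kt|\ge(1+\sigma_kx)/3$. Termwise differentiation gives, for $l\ge1$,

$$x^l|Z^{(l)}(it)|\le C_l\sum_k\frac{a_kx}{(1+\sigma_kx)^2}\le C_l\operatorname{Im}Z(ix).\tag{14}$$

By (9), $|m|\le1$. So (14) and $X(0)=0$ give
$$X(it)=O_{\mathcal S}(1),\qquad |X(it)|\le C\log(1+|t|),\qquad |\beta'|\le C$$
on $\mathbb R$. Thus $r=1+O(K^{-1/2})$ on $I$, and (10) gives $|w'|\le C$ on $I$.

Outside $I$ we have $|w'|\le\sum\sigma_k=K\le\log^2|t|$. Applying (14) again, we get $Y(it)=O_{\mathcal S}(1)$ on $\mathbb R$ and $Y(it)=O(\sqrt K)$ on $I$. Hence $\varepsilon\alpha$, $\varepsilon\beta$ and $\Theta'-1$ tend to zero uniformly on $I$.

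Now suppose that $\alpha$ and $\beta$ have expansions of order $j$ with real even coefficients. We have just proved this for $j=0$. By (a) and (10), the functions $\sqrt r$, $1/r$ and $\Theta'$ have expansions of order $j+1$ on $I$, with leading coefficient $1$.

By averaging, $\Theta=t(1+\vartheta)$, where $\vartheta$ has an expansion of order $j+1$ on $I$. Also $\vartheta=O_{\mathcal S}(\varepsilon)$ and $|\vartheta|\le\frac12$ there.

For $l\ge1$, the function $\partial_\vartheta^l\tanh(t(1+\vartheta))$ and all its derivatives decay exponentially in $t$, uniformly for $|\vartheta|\le\frac12$. By Taylor's formula with integral remainder, $\tanh\Theta-\tanh t$ therefore has an expansion of order $j+1$ on $I$ with Schwartz coefficients.

By (10), $m$ and $w'$ have expansions of order $j+1$ on $I$ with real odd coefficients. By (b), these expansions hold on $\mathbb R$. By (c) and (13), $\alpha$ and $\beta$ have expansions of order $j+1$ with real even coefficients. This completes the induction.

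The last assertion follows from $e^{-2w}=r(1-\tanh^2\Theta)$. $\square$

### The first coefficients

Let $\psi$ be the digamma function, and put $\omega_k=(k-\frac12)\pi$. Define

$$D(s)=\frac{\psi(\frac12+\frac s\pi)-\psi(\frac12)}\pi=\sum_{k\ge1}\Big(\frac1{\omega_k}-\frac1{\omega_k+s}\Big),\qquad b=\sum_{k\ge1}\omega_k^{-3}=\frac{7\zeta(3)}{\pi^3}.$$

Then $D(0)=0$, $D'(0)=\frac12$ and $D''(0)=-2b$. As $s\to\infty$ in $\operatorname{Re}s\ge0$, the standard asymptotics of $\psi$ give

$$e^{-\pi D}=\frac{\pi e^{-\gamma}}{4s}+O(|s|^{-2}),\qquad sD'=\frac1\pi+O(|s|^{-1}),\qquad D''=O(|s|^{-2}).\tag{15}$$

Primes on $D$ always mean derivatives in $s$. Put $h=\tanh t$ and $d=\operatorname{Re}D(it)$. At $s=it$, the partial fraction series of $\tanh$ gives

$$D=d+\tfrac i2h,\qquad D'=\tfrac12h'-id',\qquad \operatorname{Im}D''=hh'.$$

**Lemma 8.** At $s=it$,
$$X=2D-\varepsilon D^2-\tfrac{\varepsilon^2}4\,(D+sD'-D''-2b)+O_{\mathcal S}(\varepsilon^3),$$
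$$Y=D+\varepsilon\big(\tfrac14-\tfrac12D'\big)+O_{\mathcal S}(\varepsilon^2).$$

*Proof.* Each stated coefficient satisfies the hypotheses of (13). It therefore suffices to check imaginary parts, order by order, using (10).

*Order 0.* Both $m$ and $w'$ have leading coefficient $h$. This gives $2D$ and $D$.

*Order 1.* We now have $\sqrt r=1-\varepsilon d+O_{\mathcal S}(\varepsilon^2)$ and $\Theta'=1+O_{\mathcal S}(\varepsilon^2)$ on $I$. The coefficient of $\varepsilon$ in $m$ is $-dh=-\operatorname{Im}D^2$. In $\frac12w'$ it is $\frac12d'=-\frac12\operatorname{Im}D'$.

*Order 2.* Modulo $\varepsilon^3$, the coefficients already found give
$$\sqrt r=1-\varepsilon d-\tfrac{\varepsilon^2}8h^2,\qquad 1-\varepsilon\alpha=1-\varepsilon d-\tfrac{\varepsilon^2}4h^2.$$
Hence, to this order, $\Theta'=1-\varepsilon^2h^2/8$ and $\Theta=t-\varepsilon^2(t-h)/8$. The coefficient of $\varepsilon^2$ in $m$ is
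$$-\tfrac18\big(h^3+(t-h)h'\big)=-\tfrac18(h+th'-2hh')=-\tfrac14\operatorname{Im}(D+sD'-D'').\qquad\square$$

## 6. Proofs of Theorem 1 and Corollary 4

Fix $j\ge3$ and put $\tau=K^{2j}$. For large $n$ we have $[0,\tau]\subset I$. On $[0,\tau]$, a function that is $O_{\mathcal S}(\varepsilon^l)$ is uniformly $O(\varepsilon^{l-1/2})$.

**Step 1: truncation.** Lemma 8 and (15) give $Km(\tau)=K-\frac1\pi\log\tau+O(1)$.

The function $w$ increases on $[0,\infty)$, and $e^{w(\tau)}\ge\cosh\Theta(\tau)\ge\cosh(\tau/2)$. Also $e^{w(t)}\ge1+t^2\sum\sigma_k^2$, where $\sum\sigma_k^2=Y'(0)\to\frac12$. Thus
$$\int_\tau^\infty e^{-2w}\,dt\le e^{-w(\tau)}\int_0^\infty e^{-w}\,dt=O(e^{-\tau/2}).$$
Lemma 6 now yields

$$2\pi n\,e^{-\pi K}=\int_0^\tau2e^{-\pi K}\operatorname{Re}G(it)\,dt+O(\varepsilon^j).\tag{16}$$

**Step 2: expansion of the integrand.** For $s=it$ with $0\le t\le\tau$, put
$$\lambda=K\sqrt{1-\varepsilon X-\varepsilon^2/4},\qquad \kappa=\lambda-K+D,\qquad g=e^{\pi\kappa}\,\frac{K-Y}\lambda.$$
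Then $G=(K-Y)\sinh(\pi\lambda)/\lambda$, so $2e^{-\pi K}G=e^{-\pi D}g+O(e^{-\pi K})$. Lemma 8 gives

$$\kappa=-\frac\varepsilon8+\frac{\varepsilon^2}8(sD'-D''-2b)+O_{\mathcal S}(\varepsilon^3),\qquad \frac{K-Y}{\lambda}=1+\varepsilon^2\Big(\frac{D'}2-\frac18\Big)+O_{\mathcal S}(\varepsilon^3).\tag{17}$$

In particular, $\kappa\to0$ uniformly on $[0,\tau]$. By Lemma 7 and (a), $g$ has expansions of every order there. Call the coefficients $g_l$. Since $|e^{-\pi D(it)}|\le C/(1+t)$, equation (16) becomes

$$2\pi n\,e^{-\pi K}=\sum_{l=0}^{j}\varepsilon^l\int_0^\tau\operatorname{Re}\big(e^{-\pi D}g_l\big)\,dt+O(\varepsilon^j).\tag{18}$$

**Step 3: convergence of the integrals.** We claim that $\operatorname{Re}(e^{-\pi D}g_l)=O(t^{-3/2})$ as $t\to+\infty$, for each $l$.

Expansion coefficients are unique. So identities between our functions hold for the associated formal Laurent series in $\varepsilon$, whose coefficients we restrict to $t\ge0$. Write $\equiv$ for equality modulo series whose coefficients are all Schwartz.

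By (11) and Lemma 7,
$$\lambda^2-(\xi-\tfrac i2)^2=K^2e^{-2w}\equiv0.$$
The series $\lambda+\xi-\frac i2$ has leading term $K(1+\tanh t)$, so it is invertible. Hence $\lambda\equiv\xi-\frac i2$.

It follows that $\operatorname{Im}\kappa\equiv\frac12(h-1)\equiv0$. By (11), it also follows that $K-Y\equiv\lambda'+w'\lambda$, where $\lambda'=d\lambda/dt$. Therefore
$$\operatorname{Im}g\equiv e^{\pi\operatorname{Re}\kappa}\operatorname{Im}(\lambda'/\lambda).$$

Every coefficient of $\lambda'$ is the derivative of an element of $\mathcal S$. So $\operatorname{Im}g_l=O(t^{-1/2})$. Finally, $e^{-\pi D}=e^{-\pi d}e^{-i\pi h/2}$ is $O(1/t)$ and has exponentially small real part. This proves the claim.

We may thus extend the integrals in (18) to infinity, at a cost of $O(\tau^{-1/2})=O(\varepsilon^j)$. As $j$ is arbitrary, we obtain the complete expansion

$$2\pi n\,e^{-\pi K}\sim\sum_{l\ge0}A_l\varepsilon^l,\qquad A_l=\int_0^\infty\operatorname{Re}\big(e^{-\pi D}g_l\big)\,dt.\tag{19}$$

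**Step 4: evaluation.** By (17), $g=e^{-\pi\varepsilon/8}(1+\varepsilon^2B)+O_{\mathcal S}(\varepsilon^3)$, where
$$B(s)=\frac\pi8(sD'-D''-2b)+\frac{D'}2-\frac18=-\frac{\pi b}4+O(|s|^{-1}).$$
Apply (12) and (15) to $e^{-\pi D}$ and to $e^{-\pi D}B$. This evaluates the first three terms of (19):
$$2\pi n\,e^{-\pi K}=\frac{\pi^2e^{-\gamma}}8\,e^{-\pi\varepsilon/8}\Big(1-\frac{\pi b}4\varepsilon^2+O(\varepsilon^3)\Big).$$

Recall that $e^{\pi\Lambda}=16e^\gamma n/\pi$. Taking logarithms in (19) gives a complete asymptotic series
$$\Lambda\sim K-\frac1{8K}-\frac b{4K^2}+\cdots.$$
Inverting it gives the expansion of $K_n$, with $c_1=1/8$ and $c_2=b/4$.

Finally, Lemma 5 and (3) give $\Lambda+\frac1{8\Lambda}-O(\Lambda^{-3})\le\gamma_F(T_n)\le K_n$. This completes the proof of Theorem 1. $\square$

**Proof of Corollary 4.** Let $T=VW$, where $V$ has rows $V_i$ and $W$ has columns $W_j$. Then
$$\sum_{j\le i}a_j\varphi_j=\Big\langle V_i,\sum_{j=1}^na_j\varphi_jW_j\Big\rangle.$$
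Cauchy–Schwarz and orthonormality give $M_n\le\|V\|_{\rm row}^2\|W\|_{\rm col}^2$. Hence $M_n\le K_n^2$.

Conversely, by (1) there are unit vectors $u,v$ and an orthogonal matrix $\Omega$ with $\sum_i\sum_{j\le i}u_iv_j\Omega_{ij}=K_n$. On $\{1,\dots,n\}$ with the uniform measure, take $\varphi_j(i)=\sqrt n\,\Omega_{ij}$ and $a=v$. Using the $i$-th partial sum at the point $i$ gives
$$M_n\ge\sum_i\Big(\sum_{j\le i}v_j\Omega_{ij}\Big)^2\ge K_n^2.$$
Now square the expansion in Theorem 1. $\square$

## 7. Proof of Theorem 3

The idea of normalizing columns comes from [5], where it is applied to $T^{1/2}$. Here it is applied to the fourth root of the $L$-matrix. The argument uses only Section 2, so it also gives an independent proof of the constant term in Theorem 1.

Use the notation of Section 2 with $N$ in place of $n$, so that $\nu=2N+1$. Clearly $VW=T_n$, and every column of $W$ has norm $1$.

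Put $\delta(l)=f(l-1)-f(l)$. Summing the sines gives
$$\delta(l)=\frac2\nu\sum_k\sin\big((l-\tfrac12)\theta_k\big)=\frac1\nu\Big(\csc\frac{(l-\frac12)\pi}\nu+(-1)^l\Big).$$
Thus $0\le\delta(l)\le C\big(\frac1l+\frac1{\nu+1-l}\big)$ for $1\le l\le\nu$.

By (2) and $f(\nu)=-f(0)$, we have $P_{ii}=\sum_{l=1}^{2i}\delta(l)$ and $Q_{ii}=\sum_{l=2i}^\nu\delta(l)$. For $j\le i\le n$ it follows that

$$P_{ii}\le C\log(2i),\qquad Q_{ii}\ge c\log n,\qquad 0\le Q_{jj}-Q_{ii}\le C\rho_{ij},\tag{20}$$

where $\rho_{ij}=\log\frac ij+\log\frac{N-j}{N-i}$.

From $U=\sum_ky_kx_k^{\mathsf T}$ we get
$$U_{ij}=\delta(i+j)+\delta(i-j+1)=\frac1\nu\Big(\csc\frac{(i+j-\frac12)\pi}\nu+\csc\frac{(i-j+\frac12)\pi}\nu\Big).$$
Since $Q^{-1}=T_N^{-1}U$, we have $(Q^{-1})_{ij}=U_{ij}-U_{i-1,j}$. Hence, for $j<i$,

$$|U_{ij}|\le\frac C{i-j},\qquad |(Q^{-1})_{ij}|\le\frac C{(i-j)^2}.\tag{21}$$

Put $q_j=Q_{jj}^{1/2}$. The squared norm of row $i\le n$ of $V$ is $\sum_{j,k\le i}(Q^{-1})_{jk}q_jq_k$. Substitute $q_jq_k=\frac12\big(q_j^2+q_k^2-(q_j-q_k)^2\big)$, and use
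$$\sum_{k\le i}(Q^{-1})_{kj}=U_{ij},\qquad \sum_{j\le i}U_{ij}=P_{ii}.$$
This gives
$$\|V_i\|^2=P_{ii}Q_{ii}+\sum_{j<i}(Q_{jj}-Q_{ii})U_{ij}-\sum_{k<j\le i}(Q^{-1})_{jk}(q_j-q_k)^2.$$
We estimate the three terms using (20) and (21).

The first term equals $f(0)^2-f(2i)^2+P_{ii}\delta(2i)$. Since $N-i\ge n/\log n$, it is at most $f(0)^2+C$.

The second term is at most
$$C\sum_{j<i}\frac{\log(i/j)}{i-j}+C\sum_{l=1}^{n}\frac1l\log\Big(1+\frac l{N-n}\Big)=O\big((\log\log n)^2\big).$$

The third term has absolute value at most
$$\frac C{\log n}\sum_{k<j\le n}\frac{\rho_{jk}^2}{(j-k)^2}=O(1).$$
Here we used $\sum_{k<j}\log^2(j/k)/(j-k)^2\le C/j$, which holds because $(\log x)^2/(1-x)^2$ is decreasing and integrable on $(0,1)$. The other part of $\rho_{jk}$ is handled by the substitution $(j,k)\mapsto(N-k,N-j)$.

By (3), $f(0)=\Lambda_N+O(1/N)=\Lambda_n+O(1/\log n)$. Hence $\|V\|_{\rm row}^2\le\Lambda_n^2+O((\log\log n)^2)$, and Theorem 3 follows. $\square$

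The factors can be made square and lower triangular, which is the form used for streaming. Write $W=\Omega W'$, where $\Omega$ has orthonormal columns and $W'$ is lower triangular. Then $V'=V\Omega=T_nW'^{-1}$ is lower triangular, $\|V'\|_{\rm row}\le\|V\|_{\rm row}$, and $\|W'\|_{\rm col}=1$.
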